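\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\optgs}{\mathtt{opt}_{\mathrm{gs}}}
\newcommand{\optlc}{\mathtt{opt}_{\mathrm{lc}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opC}{\mathsf{C}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opE}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Breaking the Container Barrier for\\ Three-Dimensional Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-dimensional Knapsack problem (3DK) asks for a most profitable subset of given cuboids that can be translated into a cube without overlap. The best known polynomial-time approximation ratios are $139/29+\eps\approx 4.794$, and $30/7+\eps\approx 4.286$ if rotations by 90 degrees are allowed. Both are due to Jansen, Kar, Khan, Sreenivas, and Tutas (2025). Their algorithms use constantly many containers, and they proved that without rotations such container packings cannot give a ratio below $3$.

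We show that container packings achieve the ratio $3+\eps$, so this barrier is tight. We then break it: we give a polynomial-time $(51/19+\eps)$-approximation algorithm for 3DK, where $51/19<2.685$. With rotations, we obtain the ratio $12/5+\eps$. Our main tool is a \emph{sampling lemma}. If the long sides of the items in a packing are aligned with a grid along two axes, then probing the packing with constantly many random lines yields containers for everything except a set of arbitrarily small volume. The lemma also gives a polynomial-time approximation scheme when two sides of the knapsack may be enlarged by a factor of $1+\eps$.
\end{abstract}

\section{Introduction}

An instance of three-dimensional Knapsack (3DK) consists of axis-aligned cuboids, called items, each with a profit. We must choose some of them and translate them into the unit cube so that their interiors are disjoint and their total profit is as large as possible. In the variant 3DKR, items may also be rotated by 90 degrees around the axes.

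The problem goes back to the work of Gilmore and Gomory on cutting stock~\cite{GG}. Diedrich, Harren, Jansen, Th\"ole, and Thomas~\cite{DHJTT} obtained the ratios $7+\eps$ for 3DK and $5+\eps$ for 3DKR. Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC} ruled out a polynomial-time approximation scheme (PTAS) for 3DK, even an asymptotic one, unless $\mathrm{P}=\mathrm{NP}$. The best ratios so far, $139/29+\eps$ and $30/7+\eps$, are due to Jansen, Kar, Khan, Sreenivas, and Tutas~\cite{JKKST}.

The algorithms of~\cite{JKKST} search for a \emph{container packing}: a constant number of boxes, each filled by a simple rule. The same paper exhibits instances of 3DK on which these packings lose a factor arbitrarily close to $3$. This raises two questions. Do container packings reach the ratio $3$? Can a polynomial-time algorithm do better?

The main obstacle is that items which are thin in different directions can interleave in complicated ways, as already observed in~\cite{BCKS}. Most of the packings constructed in~\cite{JKKST} for 3DK avoid this difficulty by keeping the thin items of only one direction.

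\subsection{Our results}

We answer both questions in the affirmative.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, 3DK has a polynomial-time $(51/19+\eps)$-approximation algorithm.
\end{theorem}

With containers alone we obtain the ratio $3+\eps$, which is best possible for them (Theorem~\ref{thm:three}). For 3DKR we obtain $12/5+\eps$ (Theorem~\ref{thm:rot}). We also give a PTAS for 3DK under resource augmentation in two of the three dimensions (Theorem~\ref{thm:ra}). All our algorithms are deterministic and allow arbitrary profits. They also improve the ratios known for special cases, see Table~\ref{tab:summary}. We do not claim that $51/19$ or $12/5$ is optimal; in particular, we leave open whether the ratio $2+\eps$ can be reached.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{3}{c|}{\textbf{Previous best}~\cite{JKKST}} & \textbf{This paper}\\
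 & General & Cardinality & Profit $=$ Volume & General\\
\hline
Without rotations & $139/29$ & $17/4$ & $4$ & $51/19<2.685$\\
With rotations & $30/7$ & $24/7$ & $3$ & $12/5=2.4$\\
\hline
\end{tabular}
\caption{Approximation ratios, each up to an additive $\eps$.}
\label{tab:summary}
\end{table}

Our proof has three ingredients. The first is the sampling lemma (Lemma~\ref{lem:sampling}). Suppose that along two axes the long sides of the items end at only constantly many coordinates. We draw constantly many random lines parallel to the remaining axis, and inflate the items that they hit into containers. These containers are automatically disjoint, however the items interleave. A variance bound shows that they can hold all items except for a leftover set of tiny volume.

The second ingredient is a pair of complementary operations that align an axis. One deletes the items that cross a thin slab. The other keeps those items, together with all large items. We choose one slab per axis so that no item crosses all three, and combine the operations at random.

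Finally, the leftover items may carry most of the profit despite their tiny volume. We place them along the faces of the knapsack, in containers and in one thin L-shaped region. This region is what takes us below the ratio $3$.

\subsection{Related work}

For two-dimensional Knapsack, the ratio $2+\eps$ of Jansen and Zhang~\cite{JZ} was improved to $17/9+\eps$ by G\'alvez et al.~\cite{Lpack}, and recently to $13/7+\eps$ by Kar, Khan, and Wiese~\cite{KKW}. A PTAS is known if one side of the square may be enlarged~\cite{JS}. In higher dimensions, there is a PTAS for packing hypercubes~\cite{JKLS}. Kar, Khan, and Rau~\cite{KKR} study 3D Bin Packing and Strip Packing; among other results, they give an asymptotic scheme for 3D Strip Packing with an enlarged base.

We use several earlier ideas. The three-dimensional containers and their reduction to the Generalized Assignment Problem come from~\cite{JKKST}, and our Lemma~\ref{lem:inplace} extends the ``second lower bound'' of that paper. From~\cite{Lpack} we take the PTAS for L-packings, the conversion of a ring into an L, the removal of a strip to gain space, and the idea of putting leftover items into a thin L beside the containers. Restructuring a rectangle packing up to a set of small area goes back to Bansal et al.~\cite{BCJPS}. We also use linear grouping~\cite{FL} and the sorting of cross-sections by configuration~\cite{KR}. The sampling step is similar in spirit to vertex sampling in dense graphs~\cite{GGR}.

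\section{Notation and Preliminaries}

The axes are numbered $1,2,3$. Each of the $n$ items $i$ has rational side lengths $s_1(i),s_2(i),s_3(i)\in(0,1]$, volume $v(i)$, and rational profit $p(i)\ge 0$. For a set $X$ of items, $v(X)$ and $p(X)$ are the corresponding sums. A packed item occupies a product of three open intervals; the one on axis $k$ is its \emph{$k$-interval}. Two packed items are disjoint exactly if their $k$-intervals are disjoint for some $k$. Boxes are called disjoint if their interiors are. We write $\OPT$ for an optimal packing and $\opt>0$ for its profit. We assume that $1/\eps$ is an integer and that $\eps\le 1/10$.

\subsection{Packing subroutines}

\noindent\textbf{Generalized Assignment Problem (GAP).} We are given one-dimensional knapsacks with capacities, and items whose sizes depend on the knapsack. The goal is a most profitable assignment that respects the capacities.

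\begin{lemma}[\cite{Lpack}; see also {\cite[Appendix B]{JKKST}}]\label{lem:gap}
GAP with a constant number of knapsacks has a PTAS.
\end{lemma}

\noindent\textbf{L-packings.} Consider rectangles with profits, each designated either \emph{horizontal}, with width more than $1/2$, or \emph{vertical}, with height more than $1/2$. An \emph{L-packing with arms $a,b$} is a non-overlapping placement of some of them, with the vertical ones inside $[0,a]\times[0,1]$ and the horizontal ones inside $[0,1]\times[0,b]$.

\begin{lemma}[{\cite[Theorem 1]{Lpack}}]\label{lem:lptas}
There is a PTAS for finding a most profitable L-packing with given rational arms $a,b\in[0,1]$.
\end{lemma}

The next lemma is also due to~\cite{Lpack}. We include a proof because we need the exact arm lengths.

\begin{lemma}\label{lem:ring}
Any set of horizontal and vertical rectangles packed in the unit square can be split into four parts with the following property. The union of any three parts has an L-packing with arms $a,b$, where $a$ is the total width of its vertical rectangles and $b$ is the total height of its horizontal rectangles.
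\end{lemma}
\begin{proof}
Split the vertical rectangles according to whether their centers lie in the left or the right half of the square, and the horizontal ones according to the lower or the upper half. By symmetry, assume that the right part is omitted. Then no horizontal rectangle lies entirely to the left of a vertical one.

We claim that every nonempty subset contains a vertical rectangle separated from all others by a vertical line, or a horizontal one separated from all others by a horizontal line. The vertical rectangles are ordered from left to right and the horizontal ones from bottom to top, so this is clear if only one kind occurs. Otherwise, let $j$ be the leftmost vertical rectangle. If all horizontal rectangles lie to the right of $j$, we take $j$. If some horizontal rectangle $i$ does not, then $i$ lies below or above each vertical rectangle. As these all cross the height $1/2$, it lies below all of them or above all of them. We then take the lowest or the highest horizontal rectangle, respectively.

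Remove such rectangles one at a time. In the resulting order, the width of a horizontal rectangle plus the widths of all earlier vertical ones is at most $1$. The symmetric statement holds for vertical rectangles. Hence we can place the rectangles in this order, cutting a strip off the bottom of the unused region for each horizontal one, and a strip off its left side for each vertical one.
\end{proof}

\section{Container Packing}\label{sec:cont}

\subsection{Classification of containers}

We use three of the container types of~\cite{JKKST}. A \emph{container} is a box with sides $c_1,c_2,c_3$, together with a nonempty set $J$ of \emph{packing axes}. It is a \emph{Stack}, \emph{Area}, or \emph{Volume} container if $|J|=1$, $2$, or $3$, respectively. It \emph{admits} an item $i$ if $s_k(i)\le c_k$ for all $k\notin J$ and, in case $|J|\ge2$, also $s_k(i)\le\eps c_k$ for all $k\in J$. Its \emph{capacity} is $\prod_{k\in J}c_k$, and the \emph{size} of an admitted item is $\prod_{k\in J}s_k(i)$. Stacking and Next-Fit-Decreasing-Height give the following guarantee.

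\begin{lemma}[{\cite[Section 3.1]{JKKST}}]\label{lem:fill}
Let $X$ be a set of items admitted by a container, with total size at most its capacity. In polynomial time, one can pack a subset of $X$ with profit at least $(1-O(\eps))p(X)$ into the container.
\end{lemma}

Let $\mu,\tau\in(0,1/2)$ be rational constants. Let $\Sigma$ consist of the multiples of $\mu$ in $[0,1]$ and of all numbers $j\cdot s_k(i)$ with $j\in\{1,\dots,n\}$. Let $\Lambda$ be the set of items whose side along one of the axes $2,3$ is at most $\mu$, and whose side along the other one exceeds $1-\tau$. Ignoring axis $1$, we regard each item of $\Lambda$ as a horizontal or vertical rectangle.

\begin{definition}
A \emph{guessable container packing} consists of at most $1/\mu$ disjoint containers in the knapsack, with sides in $\Sigma$, and an assignment of items to containers that admit them, respecting the capacities.

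An \emph{L\&C packing} is either a guessable container packing or, for some numbering of the axes and some $a,b$, the combination of
\begin{itemize}
\item a guessable container packing inside $[0,1]\times[a,1]\times[b,1]$ that uses no item of $\Lambda$, and
\item an L-packing of items of $\Lambda$, with arms $a,b$, in the plane of axes $2$ and $3$.
\end{itemize}
The \emph{value} of such a packing is the total profit of the items that it uses.
\end{definition}

\begin{theorem}\label{thm:ptas}
For fixed $\eps,\mu,\tau$, one can find in polynomial time a feasible solution of 3DK whose profit is at least $1-O(\eps)$ times the maximum value of an L\&C packing.
\end{theorem}
\begin{proof}
Enumerate the numbering of the axes, whether an L is used, and the sides and packing axes of the containers. For each pair of containers, also enumerate an axis that separates them and their order along it. There are polynomially many choices in total.

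For each choice, a longest-path computation on each axis either shows that the choice is infeasible or gives every container its largest possible coordinates. This placement allows the largest possible $a$ and $b$ simultaneously. Assign items to the containers by Lemma~\ref{lem:gap}, and pack them by Lemma~\ref{lem:fill}. If an L is used, exclude $\Lambda$ from this assignment and apply Lemma~\ref{lem:lptas} to $\Lambda$. The two parts use disjoint sets of items and disjoint regions. Return the best solution found.
\end{proof}

\subsection{Our Structural Lemma}

Section~\ref{sec:proof} specifies a finite set of pairs $(\mu,\tau)$ that can be computed from $\eps$ alone. Let $\optlc$ be the maximum value of an L\&C packing over these pairs. Define $\optgs$ in the same way for guessable container packings.

\begin{lemma}\label{lem:structural}
$\optlc\ge\left(\frac{19}{51}-O(\eps)\right)\opt$.
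\end{lemma}

Theorem~\ref{thm:main} follows by running the algorithm of Theorem~\ref{thm:ptas} for every pair and rescaling $\eps$.

\section{Proof of Structural Lemma}\label{sec:proof}

\paragraph{Classification of items.}
We use two thresholds $\mu<\delta$. All other constants below, including all bounds on numbers of containers, depend only on $\eps$ and $\delta$. We will impose finitely many requirements that $\mu$ be small in terms of these constants. Let $f(\delta)<\delta$ be a computable unit fraction such that $\mu=f(\delta)$ meets all of them.

Set $\delta_0=\eps^2$ and $\delta_{r+1}=f(\delta_r)$. Each of the four numbers $s_1(i),s_2(i),s_3(i),p(i)/\opt$ lies in at most one of the intervals $(\delta_{r+1},\delta_r)$. So for some $r<4/\eps$, the items of $\OPT$ with one of these numbers in $(\delta_{r+1},\delta_r)$ have profit at most $\eps\,\opt$. We delete them from $\OPT$ and set $\delta=\delta_r$ and $\mu=\delta_{r+1}$. From now on we consider only items of $\OPT$.

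Every side is now \emph{thin} (at most $\mu$) or \emph{long} (at least $\delta$). An item with $0$, $1$, $2$, or $3$ thin sides is \emph{large}, a \emph{plate}, a \emph{rod}, or \emph{small}, respectively. A \emph{$k$-plate} is a plate that is thin along axis $k$. Every item is \emph{heavy} (profit at least $\delta\,\opt$) or \emph{light} (profit at most $\mu\,\opt$). There are at most $1/\delta^3$ large items and at most $1/\delta$ heavy items.

A side is \emph{full} if it exceeds $1-\tau$. We will use $\tau=\eps\delta^3/200$ in Section~\ref{sec:room} and $\tau=\delta$ in Section~\ref{sec:filled}. This gives $8/\eps$ possible pairs $(\mu,\tau)$.

\paragraph{Layouts.}
It is convenient to assign light items fractionally. A \emph{layout} consists of at most $\eps/\mu$ disjoint containers and of numbers $y_{iC}\ge0$, with $\sum_C y_{iC}\le1$ for every item $i$, that respect the capacities. Each container $C$ must be of one of two kinds.
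\begin{itemize}
\item A \emph{private} container is a Stack container that holds a single item $i$, which fits into it and has $y_{iC}=1$.
\item A \emph{shared} container holds only light items whose thin axes are exactly its packing axes and whose long sides fit into it. If it is an Area or Volume container, then its sides along the packing axes are at least $\mu/\eps$.
\end{itemize}
The layout \emph{covers} $i$ if $\sum_C y_{iC}=1$. Its value is $\sum_{i,C}p(i)y_{iC}$. In all our constructions, the bound $\eps/\mu$ on the number of containers holds by the choice of $\mu$.

\begin{lemma}\label{lem:round}
By shrinking containers and using no new items, a layout can be turned into a guessable container packing at a loss of at most $5\eps\,\opt$.
\end{lemma}
\begin{proof}
Shrink every private container to its item. In Area and Volume containers, round the sides along the packing axes down to multiples of $\mu$; they remain at least $\mu/\eps$. Multiplying the corresponding $y_{iC}$ by $(1-\eps)^3$ restores the capacity constraints and loses at most $3\eps\,\opt$.

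Let $K$ be the number of shared containers. Replace their assignment by an optimal vertex of the assignment LP on the pairs $(i,C)$ currently in use. At a vertex, the number of positive variables is at most $K$ plus the number of covered items. Hence at most $K$ items have a fractional variable, and we delete them.

Next, consider a nonempty shared Stack container whose items have total size $T$ and largest size $s$. Delete an item of size $s$, and shrink the side along the packing axis to $\lfloor T/s\rfloor s\in\Sigma$. The two deletion steps lose at most $2K\mu\,\opt\le2\eps\,\opt$. Finally, remove empty containers, and shrink each side along a non-packing axis to the largest corresponding side of an assigned item.
\end{proof}

\subsection{Packing items of negligible volume}

Call a set $X$ of non-large items \emph{negligible} if $v(X)\le\tau\delta^2/200$. A \emph{$k$-shelf} is a box whose side along axis $k$ is $\tau/4$ and whose other sides are at least $1/3$.

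\begin{lemma}\label{lem:shelf}
Let $X$ be negligible. Every $k$-shelf contains a layout with at most $4+1/\delta$ containers that covers all items of $X$ which are thin along $k$ and individually fit into the shelf.
\end{lemma}
\begin{proof}
Cut the shelf along axis $k$ into five boxes of thickness $\tau/20$. One of them takes private containers for the heavy items, whose total thickness is at most $\mu/\delta$. The other four become shared containers, one for each set $J\ni k$ of packing axes. Each has capacity at least $\tau/180$. A light item $i$ has size at most $v(i)/\delta^2$ in the container for its thin axes, so the total size is at most $\tau/200$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $X$ be negligible and let $t\in(0,1)$. Outside the box $[0,1]\times[\tau/2,1]^2$, we can simultaneously place
\begin{enumerate}
\item[(a)] a layout inside $[0,1]\times[\tau/4,1]^2$, using no item of $\Lambda$, that covers all items of $X$ which are thin along one of the axes $2,3$ and not full along the other, and
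\item[(b)] a random L-packing with arms $\tau/4,\tau/4$ that contains, with probability $3/4$ each, the plates of $X\cap\Lambda$ whose $1$-intervals in $\OPT$ contain $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lem:shelf} to the shelves $[0,1]\times[\tau/4,\tau/2]\times[\tau,1]$ and $[0,1]\times[\tau,1]\times[\tau/4,\tau/2]$. The plates in (b) all meet the plane $x_1=t$, so their projections to this plane are disjoint. Their total thickness is at most $v(X)/\delta^2\le\tau/4$. Apply Lemma~\ref{lem:ring} and omit a uniformly random part.
\end{proof}

\subsection{The sampling lemma}

A \emph{slot packing} of a set of items assigns disjoint boxes, called \emph{slots}, to the items. The side of the slot of $i$ along axis $k$ must equal $s_k(i)$ if this side is thin, and must be at least $s_k(i)$ otherwise. The slot packing is \emph{$m$-aligned along $k$} if the long $k$-intervals of the slots have at most $m$ distinct endpoints.

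\begin{lemma}[Sampling lemma]\label{lem:sampling}
For every integer $m\ge1$ and every $\nu>0$, there is a $K=K(\delta,m,\nu)$ such that the following holds if $\mu$ is small enough in terms of $\eps,\delta,m,\nu$. Suppose that a set $P$ of items has a slot packing in a box $B\subseteq[0,1]^3$ that is $m$-aligned along axes $2$ and $3$. Then $B$ contains a layout of items of $P$ with at most $K$ containers that covers $P\setminus D$, where $v(D)\le\nu$ and $D$ contains no large item and no $1$-plate.
\end{lemma}
\begin{proof}
We identify each item with its slot; this can only increase volumes. Call the large items and the heavy $1$-plates \emph{rigid}. Their slots become private containers. We move all other heavy items to $D$; their volume is at most $\mu/\delta$.

\medskip\noindent\textbf{Step 1: Groups.}
The \emph{class} of a remaining non-rigid item consists of its set of thin axes, and of its intervals along those of the axes $2,3$ on which it is long. There are at most $q=7m^4$ classes. We call a class \emph{long} or \emph{thin} according to the sides of its items along axis $1$. The \emph{weight} of an item is $\omega(i)=s_2(i)s_3(i)$ in a long class, and $\omega(i)=v(i)$ in a thin class. In both cases $v(i)\le\omega(i)\le\mu$. The same formulas define the weight of any box that we create for a class.

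Let $\theta=\nu/(3q)$. Sort each long class by non-increasing $s_1$, and cut it into consecutive groups $X_1,X_2,\dots$ with weights in $[\theta,\theta+\mu)$, except that the last group may weigh less. Each thin class forms a single group. The long classes have total weight at most $1/\delta$, so there are at most $R=q+1/(\delta\theta)$ groups.

\medskip\noindent\textbf{Step 2: Sampling.}
Let $\eta=\frac12\left(\frac{\nu\delta}{3R}\right)^2$. For $k=2,3$, divide the $k$-interval of $B$ into at most $N=m+\lceil1/\eta\rceil$ \emph{cells} of length at most $\eta$, so that every long $k$-interval is a union of cells. In each cell $U$, choose a point $z_U$ uniformly and independently at random.

The \emph{image} $i^*$ of an item $i$ is the following, possibly empty, box. Its $1$-interval is that of $i$. For $k=2,3$, its $k$-interval is the union of those cells $U$ on axis $k$ for which $z_U$ lies in the $k$-interval of $i$. Disjoint intervals contain disjoint sets of sample points, so the images are disjoint. Long intervals do not change. In particular, large items and $1$-plates coincide with their images.

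For $k=2,3$, the expected length of the $k$-interval of $i^*$ is $s_k(i)$, and the two lengths are independent. Hence, for each group $X$, the total weight $\omega^*(X)$ of its images has expectation $\omega(X)$. We can write
\[
\omega^*(X)=\sum_{U,V}|U|\,|V|\,g_X(z_U,z_V),
\]
where $U$ and $V$ range over the cells of axes $2$ and $3$. Here $g_X(z,z')$ is the number of items of $X$ hit by the line $\mathbb{R}\times\{z\}\times\{z'\}$ if the class is long, and the sum of their sides $s_1$ if it is thin. In both cases $0\le g_X\le1/\delta$. Two terms of the sum are independent unless they share a cell. Therefore
\[
\operatorname{Var}\omega^*(X)\le\frac1{\delta^2}\Big(\sum_U|U|^2+\sum_V|V|^2\Big)\le\frac{2\eta}{\delta^2}.
\]
So we can fix the sample points such that
\begin{equation}\label{eq:dev}
\sum_{X}|\omega^*(X)-\omega(X)|\le R\cdot\frac{\sqrt{2\eta}}{\delta}=\frac\nu3 .
\end{equation}

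\medskip\noindent\textbf{Step 3: Containers.}
The packing axes of a container created for a class are the thin axes of that class. Every nonempty image of an item in a long class becomes a container. Each of the at most $N^2$ sample lines hits at most $1/\delta$ such items, so there are at most $N^2/\delta$ of these containers.

Cut the $1$-interval of $B$ at the endpoints of these containers and of the private containers. This gives a number of \emph{segments} bounded in terms of $N$ and $\delta$. The \emph{pattern} of a point $x$ on axis $1$ lists the class and the cross-section of every image of a thin class that meets the plane $x_1=x$. Cross-sections are products of unions of cells, so the number of patterns is bounded in terms of $N$ and $q$.

Within each segment, give every pattern that occurs its own subinterval, whose length is the measure of the set of points of the segment with that pattern. The product of this subinterval with each cross-section of the pattern becomes a container for the corresponding class. The new containers are mutually disjoint. They are also disjoint from the earlier ones, each of which spans a given segment or avoids it. The containers of a thin class $X$ have total weight exactly $\omega^*(X)$. The total number of containers is bounded by some $K(\delta,m,\nu)$.

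\medskip\noindent\textbf{Step 4: Assignment.}
A thin class uses its own containers. In a long class, we move $X_1$ to $D$, and $X_{r+1}$ uses the images of $X_r$. These are long enough along axis $1$ by the sorting, and $\omega(X_{r+1})\le\omega(X_r)+\mu$.

Delete every Area or Volume container that is shorter than $\mu/\eps$ along a packing axis; each has weight at most $\mu/\eps$. Then move items from each group to $D$, one at a time, until the group weighs at most as much as the containers that it uses. Within a class, sizes and capacities equal weights up to one common factor. So we can cover the rest of each group by distributing every item over its containers in proportion to their capacities.

A class $X$ of $1$-plates has only Stack containers and satisfies $\omega^*(X)=\omega(X)$, so it loses no item. Finally, by \eqref{eq:dev},
\[
v(D)\le\frac\mu\delta+q(\theta+\mu)+\frac\nu3+2R\mu+\frac{K\mu}{\eps}.
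\]
Here $2R\mu$ accounts for the difference between consecutive groups and for the last item moved out of each group. As $q\theta=\nu/3$, the right-hand side is at most $\nu$ for small enough $\mu$.
\end{proof}

\subsection{First lower bound: the large items leave room}\label{sec:room}

In this subsection we assume that the large items have total volume at most $1-\delta^3/200$. We set $\tau=\eps\delta^3/200$.

\begin{lemma}\label{lem:cell}
There are open intervals $Z_1,Z_2,Z_3\subseteq[0,1]$ of length $\tau$ such that, after deleting items of profit at most $6\eps\,\opt$, the following holds. For each $k$, every $k$-interval either contains $Z_k$ or is disjoint from it. No item contains $Z_1\times Z_2\times Z_3$.
\end{lemma}
\begin{proof}
Divide the knapsack into a grid of open cubes of side $\tau$. The \emph{cost} of a cube $Z_1\times Z_2\times Z_3$ is the profit of the items whose $k$-interval has an endpoint in $Z_k$ for some $k$. The average cost is at most $6\tau\,\opt$. At least a $\delta^3/200$ fraction of the cubes are not contained in a large item, so one of these costs at most $6\eps\,\opt$. We choose it and delete the items counted in its cost. No non-large item contains this cube, since $\mu<\tau$.
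\end{proof}

We say that the side of an item along axis $k$ \emph{spans} or \emph{misses}, according to whether its $k$-interval contains $Z_k$ or not. Thin sides miss, and full sides span.

Let $\nu=\tau\delta^2/3000$, $\rho=\nu\delta^3/16$, and $m=1+1/\rho+2/\delta^3$. Let $G_k$ consist of $0$, $1$, and the endpoints of the $k$-intervals of the large items. Let $D_k$ be the set of items whose $k$-interval is thin and within distance $\rho$ of $G_k$. Then $v(D_k)\le 2(\rho+\mu)|G_k|\le\nu$.

\begin{lemma}\label{lem:ops}
For each axis $k$, there are two operations that delete some items and replace the $k$-intervals of the others, giving a slot packing that is $m$-aligned along $k$. In both, disjoint $k$-intervals remain disjoint.
\begin{itemize}
\item \emph{Cut} $(\opC)$ keeps the items whose side along $k$ misses. Their new $k$-intervals lie in $[\tau/2,1]$.
\item \emph{Anchor} $(\opA)$ keeps the large items, the items whose side along $k$ spans, and the items outside $D_k$ that are thin along $k$. Their new $k$-intervals lie in $[0,1]$.
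\end{itemize}
\end{lemma}
\begin{proof}
For Cut, first move all intervals below $Z_k$ up by $\tau$, so that all intervals lie in $[\tau,1]$. Then apply the map $x\mapsto1-(1+\tau/2)(1-x)$, which sends $[\tau,1]$ into $[\tau/2,1]$. A long interval gains at least $\tau\delta/2\ge2\rho$ in length, so we can round its endpoints inwards to multiples of $\rho$. We shrink each thin interval back to its original length.

For Anchor, keep the intervals of the large items. Extend every other spanning interval outwards to the nearest points of $G_k\cup\rho\mathbb{Z}$. Move every kept thin interval by $\rho$ away from $Z_k$. By the definition of $D_k$, it passes no point of $G_k$, and in particular stays in $[0,1]$.

Consider two intervals that were disjoint before Anchor. If one belongs to a large item, they stay disjoint because no endpoint passes a point of $G_k$. Two thin intervals move together or apart. A thin interval moves away from a spanning one by $\rho$, while the latter grows by less than $\rho$ at each end. Two spanning intervals are never disjoint.
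\end{proof}

\paragraph{Cores.}
Label one axis $\opE$ (for \emph{exact}), and label each of the other two $\opC$ or $\opA$. There are $12$ such labelings. Given a labeling, apply the corresponding operations on the two non-exact axes. An item \emph{survives} if both operations keep it. Each operation changes only its own axis and preserves disjointness there. So the survivors have a slot packing that is $m$-aligned along two axes. It lies in the box whose interval is $[\tau/2,1]$ on the $\opC$-axes and $[0,1]$ on the others.

Apply Lemma~\ref{lem:sampling} in this box, with the exact axis as axis $1$. We call the resulting layout the \emph{core} of the labeling. Let $D$ be the union of $D_1,D_2,D_3$ and the $12$ leftover sets. Then $v(D)\le15\nu$, so $D$ is negligible. By construction, the core covers the following items.
\begin{enumerate}
\item[(i)] Every large item that has no spanning side on a $\opC$-axis.
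\item[(ii)] Every non-large item that has no spanning side on a $\opC$-axis and no long missing side on an $\opA$-axis, provided that it lies outside $D$ or is a plate whose thin axis is exact.
\end{enumerate}

\paragraph{Three random packings.}
We now extend the cores by items of $D$. In each of the following packings, the axes are numbered uniformly at random and receive the indicated labels in order. An item that is placed twice is removed from the core.
\begin{description}
\item[$\opE\opC\opC$.] The core lies in $[0,1]\times[\tau/2,1]^2$. It uses no item of $\Lambda$, since full sides span. We add the packing of Lemma~\ref{lem:boundary} with $X=D$ and $t\in Z_1$.
\item[$\opE\opA\opC$.] We add the shelf $[0,1]^2\times[0,\tau/4]$. It covers all items of $D$ that are thin along the $\opC$-axis.
\item[$\opE\opA\opA$.] We use the core alone.
\end{description}

\begin{table}[ht]
\centering
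\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|ccc|ccc|c|}
\hline
 & & \multicolumn{3}{c|}{Plate outside $D$} & \multicolumn{3}{c|}{Plate in $D$} & Rod or small\\
Packing & Weight & $\sigma=0$ & $\sigma=1$ & $\sigma=2$ & $\sigma=0$ & $\sigma=1$ & $\sigma=2$ & item in $D$\\
\hline
$\opE\opC\opC$ & $12$ & $1$ & $1/3$ & $0$ & $1$ & $1/3$ & $1/2$ & $0$\\
$\opE\opA\opC$ & $30$ & $1/3$ & $1/2$ & $1/3$ & $1/3$ & $1/2$ & $1/3$ & $2/3$\\
$\opE\opA\opA$ & $9$ & $0$ & $1/3$ & $1$ & $0$ & $0$ & $1/3$ & $0$\\
\hline
Weighted sum & $51$ & $22$ & $22$ & $19$ & $22$ & $19$ & $19$ & $20$\\
\hline
\end{tabular}
\caption{Lower bounds on the probability of being packed; $\sigma$ is the number of spanning sides.}
\label{tab:room}
\end{table}

\begin{claim}\label{cl:room}
For every item, some column of Table~\ref{tab:room} bounds from below its probabilities of being packed (that is, covered or placed in the L) in the three packings. For items outside $D$, one of the first three probability columns does so.
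\end{claim}
\begin{proof}
\emph{Plates outside $D$.} We use (ii). If $\sigma=0$, the plate is packed when neither long side is labeled $\opA$. If $\sigma=2$, it is packed when neither long side is labeled $\opC$. This gives the first and the third column. If $\sigma=1$, it is packed when its thin, missing, and spanning sides, in this order, have one of the labelings
\[
(\opC,\opC,\opE);\qquad(\opC,\opE,\opA),\ (\opA,\opC,\opE),\ (\opE,\opC,\opA);\qquad(\opA,\opE,\opA).
\]
These are $1$ of $3$, $3$ of $6$, and $1$ of $3$ labelings, respectively.

\emph{Other items outside $D$.} For a rod or a small item, treating all but one of its thin sides as long and missing only adds conditions in (ii). So it does at least as well as a plate outside $D$. A large item has at most two spanning sides by Lemma~\ref{lem:cell}. By (i), it does at least as well as a plate outside $D$ with $\sigma=2$.

\emph{Items of $D$ in $\opE\opC\opC$.} A plate with $\sigma=0$ is in the core if its thin axis is exact. Otherwise Lemma~\ref{lem:boundary}(a) covers it, because missing sides are not full. A plate with $\sigma=1$ is covered by Lemma~\ref{lem:boundary}(a) if its spanning side is on the exact axis. For a plate with $\sigma=2$, a spanning side is on the exact axis with probability $2/3$. In that case its $1$-interval contains $t$, so part (a) or part (b) of Lemma~\ref{lem:boundary} applies. This gives probability at least $\frac23\cdot\frac34=\frac12$.

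\emph{Items of $D$ in $\opE\opA\opC$.} The shelf covers a plate with probability $1/3$, and a rod or small item with probability at least $2/3$. In addition, a plate with $\sigma=1$ is in the core under the labeling $(\opE,\opC,\opA)$ above, which has probability $1/6$.

\emph{Items of $D$ in $\opE\opA\opA$.} A plate with $\sigma=2$ is in the core if its thin axis is exact.
\end{proof}

\subsection{Second lower bound: the large items fill the knapsack}\label{sec:filled}

We now assume that the large items have total volume more than $1-\delta^3/200$, and set $\tau=\delta$. The set $D$ of all non-large items is then negligible. We first show that many plates can be packed together with all the large items.

\begin{lemma}\label{lem:inplace}
Let $t\in(0,1)$. Let $X$ consist of the large items and of the $3$-plates whose $1$-intervals contain $t$. There is a layout of value at least $p(X)-2\eps\,\opt$.
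\end{lemma}
\begin{proof}
Call the large items and the heavy plates of $X$ \emph{obstacles}. They stay in place, in private containers. Let $H_k$ consist of $0$, $1$, and the endpoints of their $k$-intervals; then $|H_k|=O(1/\delta^3)$. We regard axis $3$ as the height.

The plates of $X$ have disjoint projections to the plane $x_1=t$, so at most $1/\delta$ of them meet any given height. Discard the light plates that meet a height in $H_3$. This loses at most $|H_3|(\mu/\delta)\opt\le\eps\,\opt$. Extend the $1$-interval of every remaining light plate outwards to the nearest points of $H_1$. This creates no overlap with an obstacle. It creates none between plates either, as their projections are disjoint.

Consider the layer between two consecutive heights of $H_3$, and let $h$ be its thickness. Every obstacle spans the layer or avoids it. Divide the light plates in the layer into at most $q=|H_1|^2$ classes according to their $1$-intervals. Sort each class by non-increasing $s_2$ and cut it into consecutive groups of total thickness $\eps h/q$, slicing plates horizontally where needed. The last group may be thinner. The plates have total thickness at most $h/\delta$, so there are at most $q+q/(\eps\delta)$ groups. Shrink each slice along axis $2$ to the smallest side $s_2$ in its group.

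The \emph{pattern} of a height is the multiset of the groups of the slices that meet it. The number of patterns is bounded in terms of $\eps$ and $\delta$. For each pattern, pick one height at which it occurs. Turn the cross-sections of the slices at this height into Stack containers, whose thickness is the measure of the set of heights with this pattern. Put the containers of different patterns on top of each other. They avoid the obstacles and use a total height of at most $h$. The containers arising from a group have the same total thickness as the group, and they admit the original plates of the next group in its class. So they can hold that next group fractionally.

It remains to place the first group of each class. These groups have total thickness at most $\eps h$. Extend the original $2$-intervals of their slices outwards to the nearest points of $H_2$. This leaves at most $q|H_2|^2$ distinct cross-sections, each avoiding the obstacles of the layer. Create one Stack container for each of them, and put these on top of each other and of the previous containers.

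The total height is now at most $(1+\eps)h$. Divide the thicknesses of the new containers and their fractional assignment by $1+\eps$, so that they fit into the layer. Over all layers, this loses at most $\eps\,\opt$.
\end{proof}

Choose $\lambda\in\{\tau,2\tau,\dots,\tau/\eps\}$ such that the items with a side in $(\frac12-\lambda-\tau,\frac12-\lambda]$ have profit at most $3\eps\,\opt$, and delete these items. This is possible since the $1/\eps$ ranges are disjoint. Note that $\lambda\le\eps$. Every side is now
\[
\text{\emph{narrow} }\big(\le\tfrac12-\lambda-\tau\big),\qquad
\text{\emph{medium} }\big(\text{in }(\tfrac12-\lambda,\tfrac12+\lambda]\big),\qquad\text{or \emph{wide} }\big(>\tfrac12+\lambda\big).
\]
Let $t$ be uniformly random in $\{\frac12-\lambda,\frac12+\lambda\}$. A medium interval in $[0,1]$ contains $t$ with probability at least $1/2$. A wide interval, and in particular a full one, always contains $t$.

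\paragraph{Five random packings.}
Again we number the axes uniformly at random, independently of $t$.
\begin{description}
\item[$\mathsf{P}_1$.] The layout of Lemma~\ref{lem:inplace}. We count all items of its set $X$ as packed, and account separately for the loss of $2\eps\,\opt$.

\item[$\mathsf{P}_2$.] Consider the $2$-plates and $3$-plates that have two full sides. They belong to $\Lambda$ and meet the plane $x_1=1/2$. Apply Lemma~\ref{lem:ring} and omit a random part. This gives an L-packing with arms $a,b$, where $a$ and $b$ are the total thicknesses of the kept $2$-plates and $3$-plates.

A full interval meets every long interval on its axis, since $\tau=\delta$. So in $\OPT$, the $k$-interval of a kept $k$-plate is disjoint from those of the other kept $k$-plates and of all large items. Cutting these intervals out of axes $2$ and $3$ gives a packing of all large items into $[0,1]\times[a,1]\times[b,1]$. We give them private containers there.

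\item[$\mathsf{P}_3$.] The packing of Lemma~\ref{lem:boundary} with $X=D$.

\item[$\mathsf{P}_4$.] Apply Lemma~\ref{lem:shelf} to $D$ and the three shelves
\[
[0,\tfrac\tau4]\times[0,1]\times[0,1],\qquad[\tau,1]\times[0,\tfrac\tau4]\times[0,1],\qquad[\tau,1]\times[\tau,1]\times[0,\tfrac\tau4].
\]
This covers every item that has a thin axis whose number is smaller than those of all its full axes.

\item[$\mathsf{P}_5$.] Apply Lemma~\ref{lem:shelf} to $D$ and the three shelves
\[
[0,\tfrac\tau4]\times[0,1]\times[0,1],\qquad[\tfrac12-\lambda,1]\times[0,\tfrac\tau4]\times[0,1],\qquad[\tau,\tfrac12-\lambda]\times[0,1]\times[0,\tfrac\tau4].
\]
This covers all items that are thin along axis $1$, the $2$-plates whose side $s_1$ is narrow or medium, and the $3$-plates whose side $s_1$ is narrow.
\end{description}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|ccc|c|}
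\hline
 & & & Non-large, & Full & \multicolumn{3}{c|}{Plate, one full side} & Plate, two\\
Packing & Weight & Large & no full side & rod & narrow & medium & wide & full sides\\
\hline
$\mathsf{P}_1$ & $14$ & $1$ & $0$ & $0$ & $1/6$ & $1/4$ & $1/3$ & $1/3$\\
$\mathsf{P}_2$ & $5$ & $1$ & $0$ & $0$ & $0$ & $0$ & $0$ & $1/2$\\
$\mathsf{P}_3$ & $7$ & $0$ & $2/3$ & $1/3$ & $1/3$ & $11/24$ & $7/12$ & $1/2$\\
$\mathsf{P}_4$ & $13$ & $0$ & $1$ & $2/3$ & $1/2$ & $1/2$ & $1/2$ & $1/3$\\
$\mathsf{P}_5$ & $12$ & $0$ & $1/3$ & $2/3$ & $2/3$ & $1/2$ & $1/3$ & $1/3$\\
\hline
Weighted sum & $51$ & $19$ & $65/3$ & $19$ & $115/6$ & $461/24$ & $77/4$ & $19$\\
\hline
\end{tabular}
\caption{Lower bounds on the probability of being packed. A full rod is a rod whose long side is full. Plates with exactly one full side are classified by their other long side.}
\label{tab:filled}
\end{table}

\begin{claim}\label{cl:filled}
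Every item is packed with at least the probabilities in its column of Table~\ref{tab:filled}.
\end{claim}
\begin{proof}
Large items are packed in $\mathsf{P}_1$ and $\mathsf{P}_2$. Next, take a non-large item without a full side, and fix one of its thin axes. The item is packed in $\mathsf{P}_3$ if this axis is not axis $1$, in $\mathsf{P}_5$ if it is axis $1$, and always in $\mathsf{P}_4$. A full rod is packed in $\mathsf{P}_3$ if its long side is on axis $1$, and otherwise in $\mathsf{P}_4$ and $\mathsf{P}_5$.

Consider a plate with exactly one full side. Its other long interval contains $t$ with probability at least $\beta$, where $\beta=0,\frac12,1$ if that side is narrow, medium, or wide, respectively.
\begin{itemize}
\item In $\mathsf{P}_1$, it is packed if it is a $3$-plate whose $1$-interval contains $t$. This has probability at least $\frac16+\frac\beta6$.
\item In $\mathsf{P}_3$, Lemma~\ref{lem:boundary}(a) covers it if its full side is on axis $1$. Lemma~\ref{lem:boundary}(b) applies if its other long interval is on axis $1$ and contains $t$. The total is at least $\frac13+\frac13\cdot\beta\cdot\frac34$.
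\item In $\mathsf{P}_4$, its thin axis precedes its full axis with probability $\frac12$.
\item In $\mathsf{P}_5$, the first shelf contributes $\frac13$. The second contributes $\frac16$ if the other long side is narrow or medium, and the third contributes $\frac16$ if it is narrow.
\end{itemize}

Finally, a plate with two full sides is packed in $\mathsf{P}_1$ if it is a $3$-plate, and in $\mathsf{P}_4$ and $\mathsf{P}_5$ if it is a $1$-plate. In $\mathsf{P}_2$ and $\mathsf{P}_3$, it is placed in the L with probability $\frac23\cdot\frac34$.
\end{proof}

\subsection{Bounding \texorpdfstring{$\optlc$}{opt lc}}

\begin{proof}[Proof of Lemma~\ref{lem:structural}]
Depending on the volume of the large items, use Table~\ref{tab:room} or Table~\ref{tab:filled}. Choose each of its packings with probability equal to its weight divided by $51$. Every weighted column sum is at least $19$. By Claims~\ref{cl:room} and~\ref{cl:filled}, every item that was not deleted from $\OPT$ is therefore packed with probability at least $19/51$. The deletions and Lemma~\ref{lem:inplace} cost $O(\eps)\opt$, so some outcome has value at least $(19/51-O(\eps))\opt$. Applying Lemma~\ref{lem:round} to its containers gives an L\&C packing, at a further loss of at most $5\eps\,\opt$.
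\end{proof}

\section{3D Knapsack with Resource Augmentation}

\begin{theorem}\label{thm:ra}
For every constant $\eps>0$, there is a polynomial-time algorithm that packs items of profit at least $(1-\eps)\opt$ into a box of size $1\times(1+\eps)\times(1+\eps)$. Here $\opt$ is the optimum for the unit cube.
\end{theorem}
\begin{proof}
Scale axes $2$ and $3$ by $1/(1+\eps)$, so that the enlarged box becomes the unit cube. An optimal packing of the original knapsack then fits into $[0,1]\times[\frac{\eps}{1+\eps},1]^2$. We use it as $\OPT$, since Section~\ref{sec:proof} never uses optimality. Classify the items as before and let $\tau=\delta\le\frac{\eps}{1+\eps}$.

All $2$-intervals and $3$-intervals already lie in $[\tau,1]$. So the stretching step of Cut aligns both axes inside $[\tau/2,1]$ without deleting any item. Lemma~\ref{lem:sampling} now covers all items except for a negligible set $D$ that contains no large item and no $1$-plate. Each item of $D$ is thin along axis $2$ or $3$, and it is full along neither. Hence Lemma~\ref{lem:boundary}(a) covers $D$. We conclude by Lemma~\ref{lem:round} and Theorem~\ref{thm:ptas}, after rescaling $\eps$.
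\end{proof}

\section{3D Knapsack with Rotations}

\begin{theorem}\label{thm:rot}
For every constant $\eps>0$, 3DKR has a polynomial-time $(12/5+\eps)$-approximation algorithm.
\end{theorem}
\begin{proof}
We use containers only. As in~\cite{JKKST}, the algorithm of Theorem~\ref{thm:ptas} extends to rotations: the size of an item in a container is its minimum size over the admitted orientations. So by Lemma~\ref{lem:round}, it suffices to find a layout of value $(5/12-O(\eps))\opt$ for some orientation of the items.

Orient the items as in $\OPT$ and follow Section~\ref{sec:proof}. The items of a negligible set can now be rotated so that all are thin along a prescribed axis $k$. A single $k$-shelf with a $1\times1$ base then covers them all.

In the setting of Section~\ref{sec:filled}, one layout covers the large items and another covers the rest. The better one has value at least $(1/2-O(\eps))\opt$.

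In the setting of Section~\ref{sec:room}, we add such a shelf for all of $D$ to every core that has a $\opC$-axis. Choose $\opE\opC\opC$, $\opE\opA\opC$, and $\opE\opA\opA$ with probabilities $\frac14$, $\frac12$, and $\frac14$. An item of $D$ is covered with probability at least $3/4$. The first three probability columns of Table~\ref{tab:room} rely only on the cores, and each of them averages to $5/12$. By Claim~\ref{cl:room}, every item outside $D$ is thus covered with probability at least $5/12$.
\end{proof}

\section{Tightness for Guessable Container Packings}

Jansen et al.~\cite[Section 7]{JKKST} construct, for every integer $r\ge1$, an instance of 3DK with $3r$ items of unit profit that all fit into the knapsack, such that any container packing with $c$ containers holds at most $r+6c$ of them. Thus constantly many containers cannot give a ratio below $3$. Our constructions match this bound, even for arbitrary profits.

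\begin{theorem}\label{thm:three}
Every instance of 3DK satisfies $\optgs\ge\left(\frac13-O(\eps)\right)\opt$. Hence $3$ is the infimum of the approximation ratios achievable by guessable container packings.
\end{theorem}
\begin{proof}
In the setting of Section~\ref{sec:room}, use $\opE\opA\opC$ alone. Every entry of its row in Table~\ref{tab:room} is at least $1/3$. In the setting of Section~\ref{sec:filled}, use $\mathsf{P}_1$ with probability $1/3$ and $\mathsf{P}_4$ with probability $2/3$. Every column of Table~\ref{tab:filled} then averages to at least $1/3$. None of these packings uses an L, so Lemma~\ref{lem:round} turns the best outcome into a guessable container packing of value at least $(1/3-O(\eps))\opt$.
\end{proof}

\end{document}
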